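\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}(\R^N)}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathbf{c}}
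\newcommand{\dd}{\mathrm{d}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nJ}{\nabla_{\!J}}
\newcommand{\udim}{\overline{\dim}\,}

\begin{document}

\title{Kinetic McKean-Vlasov equations with continuous diffusion:\\
well-posedness and the dimension of the initial law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study McKean-Vlasov equations with degenerate, law-dependent noise under a weak H\"ormander
condition. Pascucci and Rondelli proved weak well-posedness for H\"older continuous coefficients. We
show that uniform continuity of the diffusion coefficient suffices, with no Dini condition, and that
the drift may be bounded and measurable. The law may enter the diffusion coefficient through test
functions of vanishing mean oscillation. We then treat diffusion coefficients that are only
Lipschitz in total variation, as maps into a space of uniformly continuous functions. All such
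equations are well-posed from a given initial law if and only if that law has full upper information
dimension. The proofs rest on a total variation stability estimate, integrated in time, which
requires no pointwise bound on transition densities.
\end{abstract}

\section{Introduction}\label{intro}
Consider a particle with velocity $V_t\in\R^d$ and position $U_t\in\R^d$ that interacts with a large
population of similar particles. In the mean-field description, $X=(V,U)$ obeys the McKean-Vlasov
(MKV) equation
\begin{equation}\label{eL}
 \dd V_t=b(t,X_t,[X_t])\dd t+\Sigma(t,X_t,[X_t])\dd W_t,\qquad \dd U_t=V_t\dd t,
\end{equation}
where $[X_t]$ is the law of $X_t$. The noise reaches the position only through the transport term.
Pairwise interactions lead to coefficients of the form
\begin{equation}\label{kernel}
 b(t,x,\mu)=\int k(t,x,y)\mu(\dd y),\qquad \Sigma(t,x,\mu)=\int\sigma(t,x,y)\mu(\dd y).
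\end{equation}

Pascucci and Rondelli \cite{PR} proved that \eqref{eL} is weakly well-posed when the coefficients
are H\"older continuous in the state, and Lipschitz in the law for the dual of a H\"older norm. They
left open the case of weaker moduli of continuity, and mentioned Dini moduli as a possibility. Some
restriction is needed: Zhao \cite{Zhao} found a bounded, uniformly positive, measurable kernel
$\sigma$ for which two solutions start from the same Dirac mass.

This paper addresses the range between these two results. For bounded measurable kernels in
\eqref{kernel}, with $\Sigma\Sigma^*$ uniformly elliptic and $\sigma$ uniformly continuous in $x$,
we prove weak well-posedness in each of the following cases:
\begin{itemize}
\item $\sigma$ is uniformly continuous in $y$, or just of vanishing mean oscillation (VMO) in $y$,
and the initial law is arbitrary;
\item $\sigma$ has no regularity in $y$, and the initial law has full information dimension, for
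instance because it has a density.
\end{itemize}
Within the class of coefficients that are Lipschitz in total variation, the dimension condition is
also necessary. To our knowledge, both results are new even for non-degenerate equations.

The main difficulty is the loss of Gaussian bounds. With a continuous diffusion coefficient, a
transition probability can be singular at a given time \cite{FK}, so the pointwise estimates used in
\cite{PR} are unavailable. The $L^p$ theory gives only a weaker estimate: the $L^1$ norm in time of
the distance between two marginal flows is controlled by the $L^2$ norm of the distance between
their coefficients. Because the exponents differ, this does not give a contraction. However, the
estimate holds on every short time interval, and Markov evolutions do not increase total variation.
A level set argument turns these two facts into an estimate with the same exponent on both sides
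(Proposition \ref{stab}). For the second result, we show that the constant in this estimate is small
at the scales where the law is almost translation invariant, and we count those scales by means of
entropy.

\subsection{Assumptions and main results}
Fix $T>0$ and $1\le d\le N$. Let $B$ be a constant $N\times N$ matrix and let $J$ be the $N\times d$
matrix whose columns are the first $d$ coordinate vectors. We consider, on $[0,T]$,
\begin{equation}\label{e1}
 \dd X_t=\big(BX_t+Jb(t,X_t,[X_t])\big)\dd t+J\Sigma(t,X_t,[X_t])\dd W_t,\qquad [X_0]=\bar\mu_0.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, and $b$, $\Sigma$ are Borel functions on
$[0,T]\times\R^N\times\PP$ with values in $\R^d$ and $\R^{d\times d}$. The space $\PP$ of probability
measures carries the weak topology. Uniqueness always means uniqueness in law. We set
$\CC=\Sigma\Sigma^*$.

\begin{assumption}[\bf Coercivity and boundedness]\label{H1}
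There are $\lambda,L>0$ such that $\lambda I_d\le\CC\le\lambda^{-1}I_d$ and $|b|\le L$.
\end{assumption}

\begin{assumption}[\bf Weak H\"ormander condition]\label{H2}
The matrix $(J,BJ,\dots,B^{N-1}J)$ has rank $N$. Equivalently, the fields
$\partial_{x_1},\dots,\partial_{x_d}$ and $Y=\partial_t+\langle Bx,\nabla\rangle$ satisfy
H\"ormander's condition.
\end{assumption}

The remaining notions are defined in Section \ref{sec2}. In short, $\omega$ is an arbitrary modulus
of continuity and $\|\cdot\|_\omega$ is the associated H\"older-type norm. The distance $\mm$ is the
sum of the total variation and $1$-Wasserstein distances, and $\mm_\omega\le\mm$ uses only test
functions with VMO modulus $\omega$. Assumption \ref{H3} says that $\CC$ has modulus $\omega$ in $x$
and that $b$ is $\mm$-Lipschitz in the law.

\begin{theorem}[\bf Weak well-posedness]\label{t1}
Let Assumptions \ref{H1}, \ref{H2} and \ref{H3} hold. There is $\eps_0>0$, depending only on
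$B,d,\lambda$, such that, if
\begin{equation}\label{c1}
 |\CC(t,x,\mu)-\CC(t,x,\nu)|\le L\,\mm_\omega(\mu,\nu)+\eps_0\,\mm(\mu,\nu)
\end{equation}
for all $t,x,\mu,\nu$, then \eqref{e1} has a unique weak solution for every $\bar\mu_0\in\PP$. The
solution is a strong Markov process with strong Feller transition probabilities $P_{s,t}(x,\cdot)$.
For each $(s,x)$, these have a density for almost every $t>s$.
\end{theorem}

The second theorem allows an arbitrary Lipschitz constant with respect to $\mm$. We write $\udim$
for the upper information dimension (Definition \ref{ddim}).

\begin{theorem}[\bf Dimension criterion]\label{t2}
Let Assumption \ref{H2} hold and let $\bar\mu_0\in\PP$.
\begin{itemize}
\item[i)] If $\udim\bar\mu_0=N$, then \eqref{e1} has a unique weak solution whenever Assumptions
\ref{H1} and \ref{H3} hold and
\begin{equation}\label{c2}
 \|\CC(t,\cdot,\mu)-\CC(t,\cdot,\nu)\|_\omega\le L\,\mm(\mu,\nu)
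\end{equation}
for all $t,\mu,\nu$. The solution has the properties listed in Theorem \ref{t1}.
\item[ii)] If $\udim\bar\mu_0<N$, there is a Borel function $\gamma:[0,T]\times\PP\to[1,2]$,
Lipschitz in total variation uniformly in time, such that \eqref{e1} with $b=0$ and
$\Sigma=\sqrt{\gamma(t,\mu)}\,I_d$ has two solutions with different laws.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{t1} contains the well-posedness theorem of \cite{PR}; see Remark \ref{rPR}. The
Gaussian bounds stated there still hold when the coefficients are H\"older continuous in $x$, by the
linear theory of \cite{LPP} applied to the frozen equation. By \cite{FK}, they are false under our
assumptions in general. Example \ref{ex} shows that $\eps_0$ cannot be taken arbitrarily large in
\eqref{c1}, and that $\|\cdot\|_\omega$ cannot be replaced by the supremum norm in \eqref{c2}. The
coefficient in Theorem \ref{t2}-ii) is nonlinear in $\mu$, and we do not claim that the dimension
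condition is necessary within the smaller class \eqref{kernel}.
\end{remark}

\subsection{Motivations and related literature}
For non-degenerate SDEs without interaction, continuity of the diffusion matrix gives weak
uniqueness, by the theorem of Stroock and Varadhan \cite{SV}. Degenerate versions are due to Brunick
\cite{Bru}, Priola \cite{Pri} and Menozzi \cite{Men}. Theorem \ref{t1} is a counterpart of these
results for MKV equations.

For non-degenerate MKV equations with law-dependent noise, well-posedness under H\"older conditions
was obtained by Chaudru de Raynal and Frikha \cite{CF}, Zhao \cite{Zhao}, and Pascucci and Rondelli
\cite{PR24}. Huang \cite{Hua} treats bounded measurable interactions in the drift. The closest
result beyond the H\"older scale is that of Huang, Ren and Wang \cite{HRW}. They allow test functions
with an arbitrary modulus of continuity, but require the diffusion matrix to be non-degenerate,
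H\"older continuous and weakly differentiable in $x$, with a divergence that is also Lipschitz in
the law. They obtain strong solutions and admit unbounded drifts, which we do not consider.

In the kinetic case, rough or singular drifts are treated in \cite{Bah,HRZ,IPRT,PRV}; see also the
lecture notes \cite{Pag}. The uniqueness results of those papers concern noise that does not depend
on the law. For law-dependent noise, \cite{PR} is the closest earlier work that we know.

Several of our tools are adapted from the literature. Comparing marginals through the backward
equation is the duality method of \cite{PR,PR24}, and Lemma \ref{dual} follows the perturbation
scheme of \cite{SV}. The integration over levels in Proposition \ref{stab} is modelled on the
Garsia-Neveu lemma \cite{Gar}. The proof of Theorem \ref{t2} combines the idea behind Nagumo's
uniqueness criterion \cite{Nag} with entropy increments across scales, as used for instance by
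Hochman \cite{Hoc}. Our counterexamples develop Zhao's idea of a coefficient that distinguishes two
prescribed flows.

\medskip
Section \ref{sec2} introduces the metrics and the dimension. Section \ref{sec3} proves the duality
formula and the stability estimate. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{sec4}
and \ref{sec5}.

\section{Anisotropic metrics and dimension}\label{sec2}
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $B,d,\lambda$.
Matrices carry the Frobenius norm, with inner product $A:A'$.

By \cite{LP}, Assumption \ref{H2} allows us to choose the last $N-d$ coordinates so that
$B=(B_{ij})_{0\le i,j\le q}$, where $B_{ij}$ is a $d_i\times d_j$ block, $d_0=d$, $B_{ij}=0$ for
$i>j+1$, and $B_{j+1,j}$ has rank $d_{j+1}$. We fix such coordinates and set, for $h>0$,
\[
 D_h=\mathrm{diag}\big(h^{\frac12}I_{d_0},h^{\frac32}I_{d_1},\dots,h^{q+\frac12}I_{d_q}\big),\qquad
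 B_h=hD_h^{-1}BD_h,\qquad Q=\sum_{j=0}^q(2j+1)d_j.
\]
The blocks of $B_h$ are $h^{1+j-i}B_{ij}$. Thus $B_h$ extends continuously to $h=0$ and satisfies
Assumption \ref{H2} for every $h\in[0,1]$. By compactness, for $h\in\,]0,1]$ and $i=0,1$,
\begin{equation}\label{gram}
 cD_h^2\le\int_{ih}^{(i+1)h}e^{\pm rB}JJ^*e^{\pm rB^*}\dd r
 =D_h\Big(\int_i^{i+1}e^{\pm rB_h}JJ^*e^{\pm rB_h^*}\dd r\Big)D_h\le CD_h^2 .
\end{equation}
Since $(B_{h'})_h=B_{hh'}$, the same bounds hold with any $B_{h'}$, $h'\le1$, in place of $B$.

A \emph{modulus} is a bounded nondecreasing function $\omega$ on $[0,\infty[$, positive on
$]0,\infty[$, with $\omega(0+)=0$. We put
\[
 \|f\|_\omega=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}.
\]
A \emph{box of radius $r$} is a set $R=x+D_{r^2}[-1,1]^N$, and $f_R$ denotes the Lebesgue mean of
$f$ over $R$.

\begin{definition}[\bf Dual distances]
Let $\GG$ be the set of bounded Borel functions on $\R^N$ with $|f(x)-f(y)|\le1+|x-y|$ for all
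$x,y$. Let $\GG_\omega$ be the set of $f\in\GG$ such that $|R|^{-1}\int_R|f-f_R|\le\omega(r)$ for
every box $R$ of radius $r\le1$. We define, with values in $[0,\infty]$,
\[
 \mm(\mu,\nu)=\sup_{f\in\GG}\int f\,\dd(\mu-\nu),\qquad
 \mm_\omega(\mu,\nu)=\sup_{f\in\GG_\omega}\int f\,\dd(\mu-\nu).
\]
\end{definition}

If $f\in\GG$, then $f_1(x)=\inf_y(f(y)+|x-y|)$ is $1$-Lipschitz and $0\le f-f_1\le1$. It follows that
$\mm=\tv+\mathcal W_1$, where $\tv(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and $\mathcal W_1$ is defined by
duality with bounded $1$-Lipschitz functions. In particular, $\mm$ is weakly lower semicontinuous.

\begin{definition}[\bf Information dimension]\label{ddim}
Let $\mathcal D_n$ be the partition of $\R^N$ into half-open dyadic cubes of side $2^{-n}$. For
$R\in\mathcal D_n$, let $R^0\in\mathcal D_0$ be the cube containing $R$. For $\eta\in\PP$ we set
\[
 \mathcal H_n(\eta)=\sum_{R\in\mathcal D_n}\eta(R)\log\frac{\eta(R^0)}{\eta(R)},\qquad
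 \udim\eta=\limsup_{n\to\infty}\frac{\mathcal H_n(\eta)}{n\log2}\in[0,N].
\]
\end{definition}

This is R\'enyi's upper information dimension \cite{Ren}, conditioned on $\mathcal D_0$ so that no
moment assumption is needed. Every absolutely continuous law has dimension $N$ (Remark \ref{rac}).
So do some singular laws, such as that of a uniform point of $[0,1]^N$ whose binary digits in
positions $1,4,9,\dots$ are set to zero.

\begin{assumption}[\bf Coefficients]\label{H3}
There is a modulus $\omega$ such that, for all $t,x,y,\mu,\nu$,
\[
 |\CC(t,x,\mu)-\CC(t,y,\mu)|\le\omega(|x-y|),\qquad |b(t,x,\mu)-b(t,x,\nu)|\le L\,\mm(\mu,\nu).
\]
\end{assumption}

\begin{remark}
Let the coefficients have the form \eqref{kernel} with bounded Borel kernels, and let $\sigma$ be
uniformly continuous in $x$, uniformly in $(t,y)$. Then Assumption \ref{H3} and \eqref{c2} hold for
suitable $L,\omega$, because $\|\cdot\|_\omega$ is submultiplicative. Suppose also that the mean
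oscillation of $\sigma(t,x,\cdot)$ on boxes of radius $r$ tends to $0$ with $r$, uniformly in the box
and in $(t,x)$. After enlarging $\omega$, a fixed multiple of each entry of $\sigma(t,x,\cdot)$ lies
in $\GG_\omega$, so \eqref{c1} holds too.
\end{remark}

\begin{remark}\label{rPR}
In \cite{PR}, the coefficients are bounded and $\alpha$-H\"older in $x$ for the anisotropic distance,
with $0<\alpha\le1$, and the distances between laws are dual to anisotropic $\alpha$-H\"older
functions. Up to a fixed factor, bounded truncations of these functions lie in $\GG_\omega$ when
$\omega(r)$ is a multiple of $\min(r,1)^{\alpha/(2q+1)}$. Hence Assumption \ref{H3} and \eqref{c1}
hold. In the second alternative of \cite{PR}, $\bar\mu_0$ has a finite Euclidean $\alpha$-moment and
the hypotheses concern only laws satisfying a moment condition. In that case, give the coefficients
at every law with infinite Euclidean $\alpha$-moment their value at the Dirac mass in $0$. Such laws
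are never reached by a solution, and they are at infinite $\mm_\omega$-distance from all the others.
So Theorem \ref{t1} applies again.
\end{remark}

\begin{example}\label{ex}
Let $N=d=1$, $B=0$, $b=0$, and let $g_t$ be the centred Gaussian density of variance $1+t$. Take
$\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$, and set
\[
 \psi(t,x)=t^4\chi(x)\cos(x/t),\qquad \rho=g+\partial_{xx}\psi,\qquad a=(g+2\partial_t\psi)/\rho,
\]
with $\psi(0,\cdot)=0$. If $T$ is small, then $\rho_t$ is a positive probability density,
$|a-1|\le Ct^2\le\frac12$, $|\partial_xa|\le Ct$ and $\tv(\rho_t,g_t)\ge ct^2$. Moreover
$\partial_t\rho=\frac12\partial_{xx}(a\rho)$. By the superposition principle \cite[Theorem 2.6]{Fig},
$\rho$ is the marginal flow of a solution of $\dd X_t=\sqrt{a(t,X_t)}\,\dd W_t$. The coefficient
\[
 \CC(t,x,\mu)=1+(a(t,x)-1)\min\big\{1,\tv(\mu,g_t)/(ct^2)\big\},\qquad \CC(0,x,\mu)=1,
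\]
is Lipschitz in $x$, and Lipschitz in total variation uniformly in $(t,x)$. Both $g$ and $\rho$ are
marginal flows of solutions of \eqref{e1} with standard Gaussian initial law.
\end{example}

\section{A duality result and a stability estimate}\label{sec3}
Let $\KK$ be the class of Borel pairs $\cc=(a,\beta)$ on $[0,T]\times\R^N$, with $a$ symmetric, such
that
\[
 \lambda I_d\le a\le\lambda^{-1}I_d,\qquad |a(t,x)-a(t,y)|\le\omega(|x-y|),\qquad|\beta|\le L.
\]
Freezing the flow of laws in \eqref{e1} leads to an SDE of the form
\begin{equation}\label{lin}
 \dd X_t=\big(BX_t+J\beta(t,X_t)\big)\dd t+Ja^{1/2}(t,X_t)\dd W_t,\qquad \cc\in\KK.
\end{equation}
Objects associated with a second pair $\tilde\cc\in\KK$ carry a tilde. Our analytic input is
\cite[Theorem 1.1]{MMP}, which builds on \cite{BCLP}. We state it with time reversed.

\begin{theorem}[\cite{MMP}]\label{CZ}
Let $1<r<\infty$ and let $A(t)$, $t\in[0,1]$, be a continuous family of symmetric matrices with
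$A\ge\lambda I_d$. For $g\in C_c^\infty(]0,1[\times\R^N)$, the bounded solution of
$Yv+\frac12\sum_{i,j\le d}A_{ij}(t)\partial_{x_ix_j}v=-g$, $v(1,\cdot)=0$, satisfies
$\|\partial_{x_ix_j}v\|_{L^r}\le C_r\|g\|_{L^r}$ for $i,j\le d$. The norms are taken on
$]0,1[\times\R^N$, and $C_r$ depends only on $r,B,d,\lambda$.
\end{theorem}

The estimate extends to bounded measurable $A$. Indeed, if we mollify $A$, the covariances in the
Gaussian representation of $v$ converge. Hence the second derivatives converge pointwise, and
Fatou's lemma applies.

\begin{notation}[\bf Rescaling]\label{resc}
Given $I=[s,s+h]\subset[0,T]$ with $h\le1$, we put, for $t\in[0,1]$,
\[
 \Psi_t=D_he^{tB_h}=e^{htB}D_h,\qquad Z_t=\Psi_t^{-1}X_{s+ht},\qquad
 \hat f(t,z)=f(s+ht,\Psi_tz),\qquad J_t=e^{-tB_h}J.
\]
We fix $c_0\ge1$ such that $|e^{\pm tB_h}|\le c_0$ and $|\Psi_t|\le c_0\sqrt h$. For a Brownian motion
$\hat W$,
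\begin{equation}\label{Z}
 \dd Z_t=J_t\big(\sqrt h\,\hat\beta(t,Z_t)\dd t+\hat a^{1/2}(t,Z_t)\dd\hat W_t\big).
\end{equation}
With $\nJ u=J_t^*\nabla u$ and $\nJ^2u=J_t^*(\nabla^2u)J_t$, the characteristic operator of \eqref{Z} is
\[
 \LL=\partial_t+\tfrac12\hat a:\nJ^2+\sqrt h\,\hat\beta\cdot\nJ .
\]
Finally, set $p=Q+2$ and $\alpha_0=1/(2q+2)$. For a number $\ell\ge1$ chosen below, let
\[
 w_z(y)=e^{-|y-z|/\ell},\qquad \|g\|_{r,z}^r=\int_0^1\!\!\int_{\R^N}|g(t,y)|^rw_z(y)\,\dd y\,\dd t.
\]
\end{notation}

\begin{lemma}[\bf Duality]\label{dual}
There are $\ell\ge1$, depending only on $B,d,\lambda$, and $h_0\in\,]0,1]$, depending also on
$L,\omega$, with $L\sqrt{h_0}\le1$, such that the following holds for $h\le h_0$ and $\cc\in\KK$.
\begin{itemize}
\item[i)] Every solution of \eqref{Z} with $Z_0=z$ satisfies, for all Borel $g$,
\begin{equation}\label{kry}
 \E\int_0^1|g(t,Z_t)|\dd t\le C\|g\|_{p,z}.
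\end{equation}
\item[ii)] For each bounded Borel $f$ on $[0,1]\times\R^N$ there is a function $u$ with
\begin{equation}\label{hold}
 \sup_t\|u(t,\cdot)\|_{C^{\alpha_0}_b(\R^N)}\le C\|f\|_\infty
\end{equation}
such that, for every $\tilde\cc\in\KK$, every $z$ and every corresponding solution with $\tilde Z_0=z$,
\begin{gather}
 \E\int_0^1\big(|\nJ u|+|\nJ^2u|\big)^4(t,\tilde Z_t)\dd t\le C\|f\|_{4p,z}^4,\label{mom}\\
 \E\int_0^1f(t,\tilde Z_t)\dd t-u(0,z)=\E\int_0^1(\tilde\LL-\LL)u(t,\tilde Z_t)\dd t.\label{du}
\end{gather}
In particular, $u(0,z)=\E\int_0^1f(t,Z_t)\dd t$ when $Z_0=z$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: coefficients independent of space.} Let $\lambda I_d\le A(t)\le\lambda^{-1}I_d$ be
measurable. Let $\Gamma_{t,t'}$ be the centred Gaussian density with covariance
$\int_t^{t'}J_rA(r)J_r^*\dd r$, and put $G^Ag(t,\cdot)=\int_t^1\Gamma_{t,t'}*g(t',\cdot)\dd t'$. For
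$g\in C_c^\infty(]0,1[\times\R^N)$ we have $(\partial_t+\frac12A:\nJ^2)G^Ag=-g$ for a.e.\ $t$, and
\begin{equation}\label{G1}
 \|G^Ag\|_{L^r}+\|\nJ G^Ag\|_{L^r}+\|\nJ^2G^Ag\|_{L^r}\le C\|g\|_{L^r},\qquad r\in\{p,4p\}.
\end{equation}
The first bound is Young's inequality. The third is Theorem \ref{CZ}, for sources supported in
$]0,h[\times\R^N$, after the change of variables of Notation \ref{resc}. The second follows by
interpolation. By \eqref{gram}, with $p'$ conjugate to $p$,
\[
 \|\Gamma_{t,t'}\|_{L^{p'}}\le C(t'-t)^{-\frac Q{2p}},\qquad
 \|\Gamma_{t,t'}(\cdot+v)-\Gamma_{t,t'}\|_{L^{p'}}\le
 C|v|^{\alpha_0}(t'-t)^{-\frac Q{2p}-\alpha_0(q+\frac12)}.
\]
Since $\frac Q{2p}+\alpha_0(q+\frac12)<\frac1{p'}$, H\"older's inequality gives
\begin{equation}\label{G2}
 \sup_t\|G^Ag(t,\cdot)\|_{C_b^{\alpha_0}(\R^N)}\le C\|g\|_{L^p}.
\end{equation}

\emph{Step 2: a parametrix.} Choose $\chi\in C_c^\infty(]-1,1[^N)$ with
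$\sum_{k\in\mathbb Z^N}\chi^2(\cdot-k)=1$. For $g$ as above, set
\[
 \chi_k=\chi(\cdot/\ell-k),\qquad A_k(t)=\hat a(t,\ell k),\qquad v_k=G^{A_k}(\chi_kg),\qquad
 Sg=\sum_k\chi_kv_k.
\]
Then $Sg(1,\cdot)=0$ and $\LL Sg=-g+Kg$, where
\[
 Kg=\sum_k\Big(\tfrac12\chi_k(\hat a-A_k):\nJ^2v_k+\hat a\nJ\chi_k\cdot\nJ v_k
 +\tfrac12v_k\,\hat a:\nJ^2\chi_k\Big)+\sqrt h\,\hat\beta\cdot\nJ Sg.
\]
The supports of the $\chi_k$ have bounded overlap, and $w_z$ varies on each of them by a factor of at
most $e^{2\sqrt N}$. We raise \eqref{G1} for $v_k$ to the power $r$, multiply by $w_z(\ell k)$ and sum
over $k$. For $r\in\{p,4p\}$, this gives
\begin{gather}
 \|\nJ Sg\|_{r,z}+\|\nJ^2Sg\|_{r,z}\le C_0\|g\|_{r,z},\label{S1}\\
 \|Kg\|_{r,z}\le C_0\big(\ell^{-1}+\omega(C_0\ell\sqrt h)+L\sqrt h\big)\|g\|_{r,z},\notag
\end{gather}
where $C_0\ge c_0$ depends only on $B,d,\lambda$. Also, by \eqref{G2},
\begin{equation}\label{S2}
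 \sup_t\|Sg(t,\cdot)\|_{C_b^{\alpha_0}(\{y:\,|y-z|\le1\})}\le C\|g\|_{p,z}.
\end{equation}
Fix $\ell=8C_0$, and then $h_0\le1$ with $C_0(\omega(C_0\ell\sqrt{h_0})+2L\sqrt{h_0})\le\frac18$. The
operators $S$ and $K$ extend by density to the weighted spaces, and $K$ has norm at most $\frac14$
for each of the norms $\|\cdot\|_{r,z}$.

\emph{Step 3: proof of i).} Let $Z^\eps=Z+\eps\xi$, where $0<\eps\le1$ and $\xi$ is an independent
random variable, uniform on the unit ball. The coefficients of \eqref{Z} are bounded, so $Z_t-z$ has
Gaussian tails, and $Z^\eps_t$ has a density bounded by $C_\eps e^{-c|y-z|^2}$. Hence the best constant
$\Lambda_\eps$ in \eqref{kry} for $Z^\eps$ is finite. For smooth, compactly supported $g\ge0$, the
function $Sg$ is smooth in space and, together with its space derivatives, Lipschitz in time. It\^o's
formula for $Sg(t,Z^\eps_t)$ gives
\[
 \E\int_0^1g(t,Z_t^\eps)\dd t\le\E\,Sg(0,Z_0^\eps)
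 +\E\int_0^1\big(|Kg|+\omega(c_0\sqrt h)|\nJ^2Sg|+2L\sqrt h\,|\nJ Sg|\big)(t,Z^\eps_t)\dd t.
\]
The last two terms appear because the coefficients are evaluated at $Z_t$ and not at $Z^\eps_t$. The
right-hand side is at most $(C+\frac12\Lambda_\eps)\|g\|_{p,z}$, so $\Lambda_\eps\le2C$ by density.
Letting $\eps\to0$ proves \eqref{kry} for $g\in C_c$, and hence for all Borel $g$.

\emph{Step 4: proof of ii).} Set $g=\sum_{n\ge0}K^nf$ and $u=Sg$. These functions do not depend on
$z$, because the norms $\|\cdot\|_{4p,z}$ are equivalent to one another. We have
$\|g\|_{p,z}\le C\|g\|_{4p,z}\le C\|f\|_{4p,z}$. Thus \eqref{hold} follows from \eqref{S2}, and
\eqref{mom} from \eqref{kry} and \eqref{S1}. Finally, take smooth, compactly supported $g_n\to g$ in
$\|\cdot\|_{4p,z}$. By It\^o's formula,
\[
 0=Sg_n(0,z)+\E\int_0^1\big(-g_n+Kg_n+(\tilde\LL-\LL)Sg_n\big)(t,\tilde Z_t)\dd t.
\]
We pass to the limit by \eqref{kry}, \eqref{S1} and \eqref{S2}. Since $g-Kg=f$, this gives \eqref{du}.
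\end{proof}

The next statement is essentially known; see \cite{Bru,Men,Pri}.

\begin{corollary}\label{wp}
For $\cc\in\KK$, equation \eqref{lin} is weakly well-posed from every initial time and law. Its
solution has the properties listed in Theorem \ref{t1}. Pairs that agree almost everywhere give the
same solution.
\end{corollary}

\begin{proof}
The process $e^{-tB}X_t$ solves an SDE with bounded coefficients. Existence follows from
\cite[Theorem 6.1.7]{SV} when $\beta=0$, and from Girsanov's theorem in general. By Lemma
\ref{dual}-ii) and path continuity, the marginals of a solution started at $(s,x)$ are determined up
to time $\min(s+h_0,T)$. Uniqueness, measurability in $(s,x)$ and the strong Markov property follow
from \cite[Section 6.2 and Exercise 6.7.4]{SV}, applied on successive intervals. The claims on
densities and on null sets follow from \eqref{kry} and the Markov property. Finally, let $\varphi$ be
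bounded and Borel, $0<h\le\min(h_0,t-s)$ and $f(r,\cdot)=P_{r,t}\varphi$. Then
$P_{s,t}\varphi(x)=u(0,D_h^{-1}x)$, where $u$ is associated with $\hat f$. This function is continuous
by \eqref{hold}.
\end{proof}

We write $\eta P_{s,t}$ for the law at time $t$ of the solution that has law $\eta$ at time $s$. Such
laws have jointly measurable densities for a.e.\ $t$, and our distances are lower semicontinuous on
$L^1$. Hence the integrands below are measurable. We say that a bounded measurable function $\delta$
\emph{dominates $\cc-\tilde\cc$ on an interval $I$} if
\[
 \|(a-\tilde a)(t,\cdot)\|_{L^\infty}+\sqrt{|I|}\,\|(\beta-\tilde\beta)(t,\cdot)\|_{L^\infty}\le\delta(t)
 \qquad\text{for a.e. }t\in I.
\]
We put $\langle\delta\rangle_I=(|I|^{-1}\int_I\delta^2)^{1/2}$.

\begin{lemma}\label{loc}
Let $I=[s,s+h]$ with $h\le h_0$, let $\delta$ dominate $\cc-\tilde\cc$ on $I$, and let $\eta\in\PP$. Then
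\begin{equation}\label{eloc}
 \frac1h\int_I\nn(\eta P_{s,t},\eta\tilde P_{s,t})\dd t\le\eps\,\langle\delta\rangle_I
\end{equation}
holds for $(\nn,\eps)=(\mm,C)$, $(\mathcal W_1,C\sqrt h)$ and $(\mm_\omega,\eps_\omega(h))$. Here
$\eps_\omega$ is nondecreasing, depends only on $B,d,\lambda,\omega$, and $\eps_\omega(0+)=0$.
\end{lemma}

\begin{proof}
By convexity, we may assume that $\eta$ is the Dirac mass at a point $D_hz$. Let $\varrho(t,\cdot)$ be
the difference of the densities of $\tilde Z_t$ and $Z_t$. By \eqref{du}, \eqref{mom} and the
Cauchy-Schwarz inequality,
\begin{equation}\label{rho}
 \Big|\iint f\varrho\,\Big|\le C\langle\delta\rangle_I\|f\|_{4p,z}
\end{equation}
for all bounded $f$. Let $n(t)$ be the norm of $\varrho(t,\cdot)$ as a functional on $L^{4p}(w_z)$. By
duality, $\int_0^1n(t)\dd t\le C\langle\delta\rangle_I$. Since $\varrho(t,\cdot)$ has integral zero,
for a.e.\ $t$ and every bounded Borel $\varphi$ we have
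\[
 \Big|\int\varphi(\Psi_ty)\varrho(t,y)\dd y\Big|\le
 n(t)\inf_{\theta\in\R}\|\varphi\circ\Psi_t-\theta\|_{L^{4p}(w_z)}.
\]
Taking $\theta=\varphi(\Psi_tz)$ shows that the infimum is at most $C$ if $\varphi\in\GG$, and at most
$C\sqrt h$ if $\varphi$ is $1$-Lipschitz.

Now let $\varphi\in\GG_\omega$ and $1\le\kappa\le h^{-1/2}$. Let $R$ be the box of radius $\kappa\sqrt h$
centred at $\Psi_tz$. The set $\Psi_t^{-1}R$ has volume at most $C\kappa^Q$ and contains the ball of
radius $\kappa/c_0$ about $z$. Moreover $|\varphi(\Psi_ty)-\varphi_R|$ is at most $C$ on this set, and
at most $C(1+|y-z|)$ everywhere. Therefore
\[
 \|\varphi\circ\Psi_t-\varphi_R\|_{L^{4p}(w_z)}^{4p}\le C\kappa^Q\omega(\kappa\sqrt h)
 +C\int_{|y|\ge\kappa/c_0}(1+|y|)^{4p}e^{-|y|/\ell}\dd y.
\]
We conclude by letting first $h\to0$ and then $\kappa\to\infty$.
\end{proof}

We now remove the mismatch between the two time exponents in \eqref{eloc}.

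\begin{proposition}[\bf Stability]\label{stab}
Let $H=[t_0,t_1]$ with $|H|\le h_0$, and let $\delta$ dominate $\cc-\tilde\cc$ on $H$. Let $\mu,\tilde\mu$
be the marginal flows of $\cc,\tilde\cc$ on $H$, with $\mu_{t_0}=\tilde\mu_{t_0}$. Then
\begin{equation}\label{st1}
 \|\mm(\mu,\tilde\mu)\|_{L^3(H)}\le C\|\delta\|_{L^3(H)}.
\end{equation}
Moreover, let $\nn\in\{\mm,\mm_\omega\}$ and $\eps>0$. If \eqref{eloc} holds with $\eta=\tilde\mu_s$ for
every $I=[s,s+h]\subset H$, then
\begin{equation}\label{st2}
 \|\nn(\mu,\tilde\mu)\|_{L^3(H)}\le C\eps^{1/3}\|\delta\|_{L^3(H)}.
\end{equation}
\end{proposition}

\begin{proof}
For $s\le t$ in $H$, solutions of \eqref{lin} satisfy $\E|X_t-e^{(t-s)B}X_s|\le C$. Hence, for
$\varphi\in\GG$, we have $|P_{s,t}\varphi(x)-\varphi(e^{(t-s)B}x)|\le C$. This has two consequences.
First, $U(t):=\mm(\mu_t,\tilde\mu_t)$ is bounded. Second, $P_{s,t}\varphi/C_1\in\GG$ for a constant
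$C_1\ge1$ depending only on $B,d,\lambda$, and so
$\mm(\mu_sP_{s,t},\tilde\mu_sP_{s,t})\le C_1U(s)$. Thus $V(t):=\nn(\mu_t,\tilde\mu_t)\le U(t)$ satisfies
\begin{equation}\label{tri}
 V(t)\le C_1U(s)+\nn(\tilde\mu_sP_{s,t},\tilde\mu_s\tilde P_{s,t}),\qquad s\le t.
\end{equation}

The flows are weakly continuous, so $U$ is lower semicontinuous, and $U(t_0)=0$. For $\theta>0$, the
set $O_\theta=\{t\in H:U(t)>\theta\}$ is therefore a countable disjoint union of intervals $I$ whose
left endpoints $s$ satisfy $U(s)\le\theta$. Outside $O_\theta$ we have $V\le\theta$. Applying
\eqref{tri} and \eqref{eloc} on each $I$, we obtain
\[
 \int_H(V-C_1\theta)^+\dd t\le\eps\sum_I|I|^{\frac12}\Big(\int_I\delta^2\Big)^{\frac12}
 \le\eps\,|O_\theta|^{\frac12}\Big(\int_{O_\theta}\delta^2\Big)^{\frac12}.
\]
Multiply by $\theta$ and integrate over $\theta>0$. By the inequalities of Cauchy-Schwarz and H\"older,
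\begin{align*}
 \frac1{6C_1^2}\int_HV^3&\le\eps\Big(\int_0^\infty\theta^2|O_\theta|\dd\theta\Big)^{\frac12}
 \Big(\int_0^\infty\!\!\int_{O_\theta}\delta^2\,\dd t\,\dd\theta\Big)^{\frac12}\\
 &=\eps\Big(\frac13\int_HU^3\Big)^{\frac12}\Big(\int_HU\delta^2\Big)^{\frac12}
 \le\eps\,\|U\|_{L^3(H)}^2\|\delta\|_{L^3(H)}.
\end{align*}
By Lemma \ref{loc}, we may always take $\nn=\mm$ and $\eps=C$. Then $V=U$ is bounded, and we get
\eqref{st1}. Inserting \eqref{st1} in the last display gives \eqref{st2}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec4}
We apply the contraction principle to the coefficients. Fix $H=[t_0,t_1]$ with $|H|\le\tau\le h_0$,
and a law $\eta$ at time $t_0$. Let $\KK_H$ be the set of restrictions to $H\times\R^N$ of pairs in
$\KK$, identified when they agree almost everywhere. We give it the distance
\[
 \mathsf d(\cc,\tilde\cc)=\|\delta\|_{L^3(H)},\qquad
 \delta(t)=\|(a-\tilde a)(t,\cdot)\|_{L^\infty}+\sqrt\tau\,\|(\beta-\tilde\beta)(t,\cdot)\|_{L^\infty}.
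\]
This space is complete. Indeed, a sequence with summable increments converges in $L^\infty(\R^N)$ for
a.e.\ $t$. Its limit has a Borel version in $\KK_H$, and Fatou's lemma gives convergence for
$\mathsf d$.

For $\cc\in\KK_H$, put $\mu_t=\eta P_{t_0,t}$ and define
\begin{equation}\label{Phi}
 \Phi\cc(t,x)=\big(\CC(t,x,\mu_t),\,b(t,x,\mu_t)\big).
\end{equation}
By Assumptions \ref{H1} and \ref{H3}, $\Phi$ maps $\KK_H$ into itself. By Corollary \ref{wp}, its fixed
points correspond one-to-one to the laws of the solutions of \eqref{e1} on $H$ that start from
$\eta$. Assumption \ref{H3} and \eqref{c1}, followed by Lemma \ref{loc} and Proposition \ref{stab}, give
\begin{align*}
 \mathsf d(\Phi\cc,\Phi\tilde\cc)&\le L\|\mm_\omega(\mu,\tilde\mu)\|_{L^3(H)}
 +(\eps_0+L\sqrt\tau)\|\mm(\mu,\tilde\mu)\|_{L^3(H)}\\
 &\le C\big(L\eps_\omega(\tau)^{1/3}+\eps_0+L\sqrt\tau\big)\,\mathsf d(\cc,\tilde\cc).
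\end{align*}
Take $\eps_0=1/(2C)$. Then $\Phi$ is a contraction for a small $\tau$ that depends neither on $t_0$ nor
on $\eta$. Finitely many steps give existence and uniqueness on $[0,T]$. The remaining assertions
follow from Corollary \ref{wp}, applied to the fixed point. \qed

\section{Proof of Theorem \ref{t2}}\label{sec5}
The following quantity measures how far a law is from being translation invariant at scale $h$:
\[
 F_h(\eta)=\sup\Big\{\int\big(\varphi(D_h^{-1}x+v)-\varphi(D_h^{-1}x)\big)\eta(\dd x):\
 |\varphi|\le1,\ \mathrm{Lip}(\varphi)\le1,\ |v|\le1\Big\}.
\]
We use three elementary properties.
\begin{itemize}
\item[(F1)] If $\varphi$ and its Lipschitz constant are bounded by $\Lambda$, and $|v|\le\kappa$ with
$\kappa\ge1$, then the integral above is at most $2\kappa\Lambda F_h(\eta)$ in absolute value. To see
this, split $v$ into steps of length at most $1$.
\item[(F2)] $|F_h([X])-F_h([X'])|\le2\E|D_h^{-1}(X-X')|$ and $|F_h(\eta)-F_h(\eta')|\le4\tv(\eta,\eta')$.
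\item[(F3)] If $\eta$ is a mixture of Gaussian laws with covariances at least $MD_h^2$, then
$F_h(\eta)\le M^{-1/2}$. Indeed, the derivative in a unit direction of a Gaussian density with
covariance at least $MI_N$ has $L^1$ norm at most $M^{-1/2}$.
\end{itemize}
For $\cc,\tilde\cc\in\KK$ we set
\[
 \delta^*(t)=\|(a-\tilde a)(t,\cdot)\|_\omega+\|(\beta-\tilde\beta)(t,\cdot)\|_{L^\infty}.
\]
This function is bounded by $C+2L$ and dominates $\cc-\tilde\cc$ on intervals of length at most $1$.

The first lemma shows that an almost translation invariant law responds weakly to a change of
coefficients.

\begin{lemma}\label{flat}
For each $\eps>0$ there is $\eps_1\in\,]0,h_0]$ such that \eqref{eloc} holds with $\nn=\mm$ and
$\delta=\delta^*$, for all $\cc,\tilde\cc\in\KK$, whenever $h\le\eps_1$ and $F_h(\eta)\le\eps_1$.
\end{lemma}

\begin{proof}
Lemma \ref{loc} handles $\mathcal W_1$, so we need only treat $\tv$. Fix $\kappa\ge1$. Below, $o(1)$
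tends to $0$ with $\eps_1$, for fixed $\kappa$, uniformly in the pairs, in $s,\eta$ and in
$|v|\le\kappa$. Let $Z_0$ and $\tilde Z_0$ have as law the image $\hat\eta$ of $\eta$ under $D_h^{-1}$.
Define probability measures on $[0,1]\times\R^N$ by
\[
 \pi^v(\dd t,\dd y)=[\tilde Z_t+v](\dd y)\,\dd t.
\]
The process $\tilde Z+v$ solves \eqref{Z} for the pair $\tilde\cc(t,x-e^{(t-s)B}D_hv)$, which lies in
$\KK$. The difference between this pair and $\tilde\cc$ is dominated on $I$ by the constant
$\omega(c_0\kappa\sqrt h)+2L\sqrt h=o(1)$. Let $|f|\le1$, and let $\tilde u$ be the function of Lemma
\ref{dual} for $\tilde\cc$ and $f$. By \eqref{rho},
\[
 \int f\,\dd(\pi^v-\pi^0)=\int\big(\tilde u(0,z+v)-\tilde u(0,z)\big)\hat\eta(\dd z)+o(1).
\]
Mollify $\tilde u(0,\cdot)$ at scale $r=\sqrt{\eps_1}$. By \eqref{hold} and (F1), the last integral is
at most $C(r^{\alpha_0}+\kappa\eps_1/r)$. Hence the total mass $\|\pi^v-\pi^0\|$ of $|\pi^v-\pi^0|$ is
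$o(1)$.

Now let $u$ be the function of Lemma \ref{dual} for $\cc$ and $f$, with $|f|\le1$. Let $e(t,y)$ be the
value of $\frac12(\tilde a-a)$ at $(s+ht,\Psi_ty)$. By \eqref{du} and \eqref{mom},
\begin{equation}\label{fl1}
 \E\int_0^1f(t,\tilde Z_t)\dd t-\E\int_0^1f(t,Z_t)\dd t
 =\int e:\nJ^2u\,\dd\pi^0+o(1)\langle\delta^*\rangle_I.
\end{equation}
For $|v|\le\kappa$, the integral on the right equals
\[
 \int e:\nJ^2u\,\dd(\pi^0-\pi^v)+\int\big(e(t,y)-e(t,y-v)\big):\nJ^2u(t,y)\,\dd\pi^v
 +\int e(t,y):\nJ^2u(t,y+v)\,\dd\pi^0.
\]
By \eqref{mom}, $\int|\nJ^2u|^4\dd\pi^v\le C$ for every $v$. H\"older's inequality for the measure
$|\pi^0-\pi^v|$, with exponents $2,4,4$, bounds the first term by
$C\langle\delta^*\rangle_I\|\pi^0-\pi^v\|^{1/4}$. By the definition of $\|\cdot\|_\omega$, the second
term is at most $C\omega(c_0\kappa\sqrt h)\langle\delta^*\rangle_I$.

We average the identity in $v$ against $\kappa^{-N}\zeta(v/\kappa)$, where $\zeta$ is a smooth
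probability density supported in the unit ball. In the third term we integrate by parts twice in
$v$. Since $|u|\le C$, its average is at most $C\kappa^{-2}\langle\delta^*\rangle_I$. Thus \eqref{fl1}
is at most $(C\kappa^{-2}+o(1))\langle\delta^*\rangle_I$. Its supremum over $|f|\le1$ is
$\frac2h\int_I\tv(\eta P_{s,t},\eta\tilde P_{s,t})\dd t$. We conclude by choosing $\kappa$ large and
then $\eps_1$ small.
\end{proof}

The dynamics preserves almost invariance at scale $h$, and creates it after a time much longer
than $h$.

\begin{lemma}\label{prop}
For each $\eps_1>0$ there are an integer $M\ge1$ and $\eps_2>0$ with the following property. Let $\mu$
be a marginal flow on $[0,T]$ of a pair in $\KK$, and let $h\le\eps_2$. If $s\ge Mh$, or if
$F_h(\mu_0)\le\eps_2$, then $F_h(\mu_s)\le\eps_1$.
\end{lemma}

\begin{proof}
Fix $M$, assume $Mh\le1$, and put $s_0=(s-Mh)^+$ and $\theta=(s-s_0)/h\le M$. We use the formulas of
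Notation \ref{resc} with initial time $s_0$, now for $t\in[0,\theta]$. Then
$D_h^{-1}X_s=e^{\theta B_h}Z_\theta$, $|\Psi_t|\le C_M\sqrt h$ and, for $h\le h_0$,
$\E|Z_t-Z_0|^2\le C_M$. Let $\xi(z)=\int_0^\theta J_t\hat a^{1/2}(t,z)\dd\hat W_t$. This Gaussian field
is independent of $Z_0$. Since $a^{1/2}$ has modulus $C\omega$, It\^o's isometry gives
\begin{equation}\label{frz}
 \E|Z_\theta-Z_0-\xi(Z_0)|+\sup_{|z-z'|\le1}\E|\xi(z)-\xi(z')|=o(1).
\end{equation}
Here $o(1)\to0$ as $h\to0$, for fixed $M$, uniformly in $s$, in the pair and in $\mu_0$.

Suppose $s\ge Mh$, so that $\theta=M$. Given $Z_0$, the variable $\Psi_M(Z_0+\xi(Z_0))$ is Gaussian.
By \eqref{gram}, its covariance is at least $cD_{Mh}^2\ge cMD_h^2$. By (F2) and (F3),
$F_h(\mu_s)\le CM^{-1/2}+o(1)$.

Suppose $s<Mh$, so that $Z_0=D_h^{-1}X_0$. For $\varphi$ as in the definition of $F_h$, let
$\psi(z)=\E\varphi(e^{\theta B_h}(z+\xi(z)))$. By \eqref{frz}, uniformly in $|v|\le1$,
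\[
 \E\varphi(D_h^{-1}X_s+v)=\E\psi(Z_0+e^{-\theta B_h}v)+o(1).
\]
Also $|\psi|\le1$ and $|\psi(z)-\psi(z')|\le C_M|z-z'|+o(1)$ for all $z,z'$. So $\psi$ is uniformly
within $o(1)$ of the Lipschitz function $z\mapsto\inf_{z'}(\psi(z')+C_M|z-z'|)$. By (F1),
$F_h(\mu_s)\le C_M'F_h(\mu_0)+o(1)$. We conclude by choosing $M$ large and then $\eps_2$ small.
\end{proof}

Next we count scales. An integer $k\ge0$ is \emph{$\eps$-bad} for $\eta$ if $F_h(\eta)>\eps$ for some
$h\in[4^{-k-1},4^{-k}]$. Let $\mathcal N_\eps(n)$ be the number of $\eps$-bad integers in $[0,n]$.

\begin{lemma}\label{ent}
\begin{itemize}
\item[i)] If $\udim\eta=N$, then $\liminf_n\mathcal N_\eps(n)/n=0$ for every $\eps>0$.
\item[ii)] If $\udim\eta<N$, there are $\eps>0$ and integers $0\le k_1<k_2<\cdots$ with
$\sup_jk_j/j<\infty$ and $F_{4^{-k_j}}(\eta)\ge\eps$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The partitions $\mathcal R_k=D_{4^{-k}}\mathcal D_0$ are nested. Let $\eta_k$ be the law that gives each
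cell of $\mathcal R_k$ the same mass as $\eta$ and is uniform on each cell. Write $\mathrm{Ent}$ for
relative entropy and put $\Delta_k=\mathrm{Ent}(\eta_k|\eta_0)\le kQ\log2$. By the chain rule,
$\mathrm{Ent}(\eta_l|\eta_k)=\Delta_l-\Delta_k$ for $l\ge k$.

The number $\Delta_k$ is the entropy of $\eta$ relative to $\eta_0$ on the partition $\mathcal R_k$. On
$\mathcal D_k$, the same quantity is $\Delta_k'=kN\log2-\mathcal H_k(\eta)$. Relative entropy increases
under refinement, so $\Delta'_k$ is nondecreasing and $\Delta'_k\le\Delta_k\le\Delta'_{(2q+1)k}$. Hence
\begin{equation}\label{equiv}
 \udim\eta=N\quad\Longleftrightarrow\quad\liminf_n\Delta_n/n=0.
\end{equation}

i) Let $k\ge m\ge1$ and $h\in[4^{-k-1},4^{-k}]$. After applying $D_h^{-1}$, the cells of
$\mathcal R_{k+m}$ have diameter at most $C2^{-m}$, and those of $\mathcal R_{k-m}$ have all sides at
least $2^m$. The second fact gives $F_h(\eta_{k-m})\le C2^{-m}$. By the first fact, (F2) and Pinsker's
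inequality,
\[
 F_h(\eta)\le C2^{-m}+4\tv(\eta_{k+m},\eta_{k-m})\le C2^{-m}+C(\Delta_{k+m}-\Delta_{k-m})^{1/2}.
\]
Fix $m$ with $C2^{-m}\le\eps/2$. Every $\eps$-bad $k\ge m$ then has
$\Delta_{k+m}-\Delta_{k-m}\ge c\eps^2$. Summing over $k$, we get
$\mathcal N_\eps(n)\le m+Cm\eps^{-2}\Delta_{n+m}$, and \eqref{equiv} gives the claim.

ii) We first prove that, for all integers $k\ge0$ and $m\ge1$,
\begin{equation}\label{conv}
 \tv(\eta_{k+1},\eta_k)\le C/m+Cm^2F_{4^{-k}}(\eta).
\end{equation}
By scaling, we may take $k=0$. There is a union $A$ of cells of $\mathcal R_1$ such that
$\tv(\eta_1,\eta_0)=\eta_1(A)-\eta_0(A)=\int\psi\,\dd\eta$, where $\psi=\mathbf 1_A-|A\cap R|$ on each
$R\in\mathcal D_0$. The function $\psi$ is bounded by $1$, constant on the cells of $\mathcal R_1$, and
has mean zero on each $R\in\mathcal D_0$. Let $\bar\psi(x)=\sup_y(\psi(y)-m|x-y|)\ge\psi(x)$. Then
$\bar\psi$ is $m$-Lipschitz and bounded by $1$, and it equals $\psi$ at distance more than $2/m$ from
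the boundaries of the cells of $\mathcal R_1$. Its mean over any cube $x+[0,m]^N$ is therefore at most
$C/m$. Averaging (F1) over $v\in[0,m]^N$ gives $\int\bar\psi\,\dd\eta\le C/m+Cm^2F_1(\eta)$, which
proves \eqref{conv}.

The density $\rho=\dd\eta_{k+1}/\dd\eta_k$ is at most $2^Q$. Hence
\[
 \Delta_{k+1}-\Delta_k=\int\rho\log\rho\,\dd\eta_k\le2^Q\int(\rho-1)^+\dd\eta_k=2^Q\tv(\eta_{k+1},\eta_k).
\]
If $\udim\eta<N$, then by \eqref{equiv} there is $\theta>0$ such that
$\sum_{k<n}\tv(\eta_{k+1},\eta_k)\ge2\theta n$ for all large $n$. Each term is at most $1$, so at least
$\theta n$ of the terms are at least $\theta$. The claim follows from \eqref{conv} with $m\ge2C/\theta$.
\end{proof}

\begin{remark}\label{rac}
If $\eta$ has a density, then $F_h(\eta)\to0$ as $h\to0$, by continuity of translations in $L^1$. Lemma
\ref{ent}-ii) then shows that $\udim\eta=N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t2}-i)]
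Define $\Phi$ by \eqref{Phi} on $[0,T]$, with initial law $\bar\mu_0$. The restriction of $\Phi\cc$ to
$[0,t]$ depends only on that of $\cc$. By Corollary \ref{wp}, it suffices to show that $\Phi$ has
exactly one fixed point. Put $\mathsf d_H(\cc,\tilde\cc)=\|\delta^*\|_{L^3(H)}$. As in Section
\ref{sec4}, this is a complete metric on $\KK_H$. By Assumption \ref{H3} and \eqref{c2},
\begin{equation}\label{lip}
 \mathsf d_H(\Phi\cc,\Phi\tilde\cc)\le2L\|\mm(\mu,\tilde\mu)\|_{L^3(H)}.
\end{equation}

\emph{Step 1: contraction on good intervals.} Choose $\eps$ with $2LC\eps^{1/3}\le\frac12$, where $C$ is
the constant in \eqref{st2}. Take $\eps_1$ from Lemma \ref{flat}, then $M,\eps_2$ from Lemma
\ref{prop}, and set $\tau=\min(T,\eps_1,\eps_2)$. We call a compact interval $H\subset[0,T]$
\emph{good} if $|H|\le\tau$ and every $[s,s+h]\subset H$ satisfies $s\ge Mh$ or
$F_h(\bar\mu_0)\le\eps_2$. If $H$ is good and $\cc=\tilde\cc$ before $H$, the two lemmas, \eqref{st2}
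and \eqref{lip} give
\begin{equation}\label{half}
 \mathsf d_H(\Phi\cc,\Phi\tilde\cc)\le\tfrac12\mathsf d_H(\cc,\tilde\cc).
\end{equation}
So a pair given before $H$ has exactly one extension to $H$ that satisfies $\Phi\cc=\cc$ on $H$. For
$t>0$, every subinterval of $[t,T]$ of length at most $\min(\tau,t/M)$ is good. Therefore a pair given
on $[0,t]$ has exactly one extension with $\Phi\cc=\cc$ on $[t,T]$. It remains to prove that $\Phi$
has exactly one fixed point on $[0,\tau]$.

Let $H=[t_0,t_1]\subset[0,\tau]$ be good, and let $\cc,\tilde\cc$ be arbitrary. Compare both with the
pair that equals $\cc$ before $t_0$ and $\tilde\cc$ afterwards. By \eqref{half}, and by \eqref{lip} and
\eqref{st1} on $[0,\tau]$,
\begin{equation}\label{step}
 \mathsf d_H(\Phi\cc,\Phi\tilde\cc)\le\tfrac12\mathsf d_H(\cc,\tilde\cc)
 +2LC\,\mathsf d_{[0,t_0]}(\cc,\tilde\cc).
\end{equation}

\emph{Step 2: counting good intervals.} For $4^{-n}<\tau$, let $r_n$ be the least number of consecutive
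good intervals into which $[4^{-n},\tau]$ can be split. We claim that
\begin{equation}\label{count}
 \liminf_nr_n/n=0.
\end{equation}
Fix an integer $m$ with $4^m\ge M$, and let $H_k=[4^{-k-1},4^{-k}]\cap[0,\tau]$ for $0\le k<n$. Call $k$
exceptional if $[k,k+m]$ contains an integer that is $\eps_2$-bad for $\bar\mu_0$. There are at most
$(m+1)\mathcal N_{\eps_2}(n+m)$ exceptional indices. Any $H_k$ can be split into at most $3M$ good
intervals, each of length at most $4^{-k-1}/M$. On the other hand, if none of $k',k'+1,\dots,k''$ is
exceptional, then $H_{k'}\cup\dots\cup H_{k''}$ is a single good interval. Indeed, a subinterval
$[s,s+h]$ with $s<Mh$ has $4^{-k''-m-1}\le h\le4^{-k'}$, so $F_h(\bar\mu_0)\le\eps_2$. Thus
\[
 r_n\le1+(3M+1)(m+1)\mathcal N_{\eps_2}(n+m),
\]
and \eqref{count} follows from Lemma \ref{ent}-i).

\emph{Step 3: the initial time.} Let $\mathcal S_n$ be the set of $\cc\in\KK_{[0,\tau]}$ with
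$\Phi\cc=\cc$ on $[4^{-n},\tau]$. These sets decrease with $n$, and they are nonempty by Step 1. They
are closed, because $\Phi$ is Lipschitz for $\mathsf d_{[0,\tau]}$ by \eqref{lip} and \eqref{st1}. Let
$\cc,\tilde\cc\in\mathcal S_n$. For every good $[t_0,t_1]\subset[4^{-n},\tau]$, \eqref{step} gives
\[
 \mathsf d_{[0,t_1]}(\cc,\tilde\cc)\le(1+4LC)\,\mathsf d_{[0,t_0]}(\cc,\tilde\cc).
\]
Since $\delta^*\le C+2L$, iteration yields
\[
 \mathrm{diam}\,\mathcal S_n\le(1+4LC)^{r_n}(C+2L)\,4^{-n/3}.
\]
By \eqref{count}, the right-hand side tends to $0$ along a subsequence. By Cantor's intersection
theorem, $\bigcap_n\mathcal S_n$ is a single point. This intersection is the set of fixed points of
$\Phi$ on $[0,\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}-ii)]
Take $\eps$ and $(k_j)$ from Lemma \ref{ent}-ii) for $\bar\mu_0$, and put $h_j=4^{-k_j}$. Then
$h_{j+1}\le h_j/4$, and $h_j\ge\Lambda^{-j}$ for some $\Lambda>1$. Let $0<\theta\le\frac12\min(1,T)$ be a
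small number, fixed below. The intervals $H_j=[\theta h_j,2\theta h_j]$ are disjoint. Define
\[
 \delta(t)=\delta_j:=(\Lambda^jh_j)^{-(2q+1)}\in\,]0,1]\quad\text{for }t\in H_j,\qquad
 \delta(t)=0\quad\text{elsewhere}.
\]
Let $X$ and $X'$ solve \eqref{lin} with initial law $\bar\mu_0$, with $\beta=0$, and with $a=I_d$ and
$a=(1+\delta(t))I_d$ respectively. We claim that there is a constant $L$ such that
\begin{equation}\label{low}
 \delta(t)\le L\,\tv([X_t],[X'_t]),\qquad t\in[0,T].
\end{equation}
Granting this, set $\gamma(t,\mu)=1+\min\{\delta(t),L\,\tv(\mu,[X_t])\}$. This function is Borel and
$L$-Lipschitz in total variation. It satisfies $\gamma(t,[X_t])=1$ and $\gamma(t,[X'_t])=1+\delta(t)$.
So $X$ and $X'$ both solve \eqref{e1}, and their laws differ by \eqref{low}.

To prove \eqref{low}, write $\mathsf G(\mathbf C)$ for the centred Gaussian law with covariance
$\mathbf C$. The laws of $e^{-tB}X_t$ and $e^{-tB}X'_t$ are $\nu_t=\bar\mu_0*\mathsf G(\mathbf C_t)$ and
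$\nu_t*\mathsf G(\mathbf C'_t)$, where
\[
 \mathbf C_t=\int_0^te^{-rB}JJ^*e^{-rB^*}\dd r,\qquad
 \mathbf C'_t=\int_0^t\delta(r)e^{-rB}JJ^*e^{-rB^*}\dd r.
\]
Let $t\in H_j$. By \eqref{gram}, $\mathbf C_t\le C\theta D_{h_j}^2$. By (F2), we can therefore fix
$\theta$, independently of $j$, so that
\[
 F_{h_j}(\nu_t)\ge\eps-C\sqrt\theta\ge\eps/2.
\]
Keeping only the contribution of $H_{j+1}$ to $\mathbf C'_t$ and using \eqref{gram} again, we find
\[
 \mathbf C'_t\ge c\,\delta_{j+1}D_{\theta h_{j+1}}^2
 \ge c\,\delta_{j+1}\Big(\frac{\theta h_{j+1}}{h_j}\Big)^{2q+1}D_{h_j}^2=c_1\delta_jD_{h_j}^2,
 \qquad c_1=c\,(\theta/\Lambda)^{2q+1}.
\]
Let $n=\lceil16/(c_1\eps^2\delta_j)\rceil$. By (F3), $F_{h_j}(\nu_t*\mathsf G(n\mathbf C'_t))\le\eps/4$.
Convolution does not increase $\tv$, so (F2) and the triangle inequality give
\[
 \frac\eps{16}\le\tv\big(\nu_t,\nu_t*\mathsf G(n\mathbf C'_t)\big)
 \le n\,\tv\big(\nu_t,\nu_t*\mathsf G(\mathbf C'_t)\big)=n\,\tv([X_t],[X'_t]).
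\]
Since $n\delta_j\le1+16/(c_1\eps^2)$, this proves \eqref{low}.
\end{proof}

\end{document}
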